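# Large forward self-similar solutions of the cutoff Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen, Yang and Yang constructed forward self-similar solutions of the spatially inhomogeneous Boltzmann equation from small homogeneous data, for Maxwell molecules with a strong angular cutoff. They left the large-data problem open. We prove that global self-similar mild solutions exist for data of arbitrary size. The result holds for every kernel $|v-v_*|^\gamma b$ with $-3<\gamma\le1$ and $b\in L^1$, including hard spheres, and for a larger range of similarity exponents. For small data we also recover all of their pointwise conclusions, for a larger class of kernels and data.

## 1. Introduction

We consider, for $t>0$ and $x,v\in\mathbb R^3$,
$$\partial_tf+v\cdot\nabla_xf=Q(f):=Q^+(f,f)-f\,Lf, \tag{1.1}$$
where
$$Q^+(g,h)=\iint B\,g'h_*'\,d\sigma\,dv_*,\qquad Lg=\iint B\,g_*\,d\sigma\,dv_* .$$
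Stars and primes denote evaluation at $v_*$ and at $v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma$, with $\sigma\in\mathbb S^2$. We write $Q^+(g)=Q^+(g,g)$, $Q^-(g)=gLg$, $\rho_g=\int g\,dv$ and $\langle z\rangle=(1+|z|^2)^{1/2}$. The kernel is
$$B=|v-v_*|^\gamma\, b\Big(\frac{v-v_*}{|v-v_*|}\cdot\sigma\Big),\qquad -3<\gamma\le1,\qquad 0\le b\in L^1(-1,1). \tag{1.2}$$

For $\beta>-1$ put
$$k=1+(3+\gamma)\beta,\qquad \alpha=3+6\beta-k=2+(3-\gamma)\beta .$$
Equation (1.1) is invariant under $f\mapsto\lambda^kf(\lambda t,\lambda^{1+\beta}x,\lambda^\beta v)$. The invariant functions and the invariant initial data are
$$f(t,x,v)=t^{-k}F(t^{-1-\beta}x,\,t^{-\beta}v), \tag{1.3}$$
$$f_0(x,v)=|x|^{-k/(1+\beta)}\,\phi\big(x/|x|,\ |x|^{-\beta/(1+\beta)}v\big). \tag{1.4}$$
We assume that $\phi\ge0$ is measurable, is not almost everywhere zero, and satisfies
$$\sup_{\omega,z}\,\langle z\rangle^p\phi(\omega,z)<\infty\quad\text{for every }p. \tag{1.5}$$
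This allows local Maxwellians, as well as bounded profiles with compact support. For $j=0,2$ there is $c_j>0$ such that
$$\int_{|x|\le r}\int|v|^jf_0\,dv\,dx=c_j\int_0^{r^{1/(1+\beta)}}\lambda^{\alpha+j\beta-1}\,d\lambda . \tag{1.6}$$
So $f_0$ has infinite total mass. It has locally finite mass and energy exactly when
$$\alpha_0:=\min(\alpha,\alpha+2\beta)>0,\qquad\text{that is,}\qquad \beta>-\frac2{5-\gamma}. \tag{1.7}$$
Note that (1.7) implies $\beta>-1/2$.

Write $g^\#(t,y,v)=g(t,y+tv,v)$. As in [NYY], a measurable $f\ge0$ is a *global mild solution* with datum $f_0$ if $\rho_f<\infty$ a.e. and the following holds for a.e. $(y,v)$ and every $t>0$. The functions $(Lf)^\#$ and $Q^+(f)^\#$ are integrable on $(0,t)$, and
$$f^\#(t)=e^{-\int_0^t(Lf)^\#}f_0+\int_0^te^{-\int_s^t(Lf)^\#}\,Q^+(f)^\#(s)\,ds. \tag{1.8}$$

### Previous results

The best previous result, and to my knowledge the only one for this problem, is due to Nguyen, Yang and Yang [NYY]. They assume:

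- $\gamma=0$, and $\beta=1/(m-1)$ with $m>1$;
- $b\in L^\infty$ and $\int_{-1}^1b(\xi)(1-\xi^2)^{-3/2}d\xi<\infty$, which excludes $b\equiv1$;
- $\phi$ is bounded, compactly supported and **sufficiently small**.

They obtain a global mild solution of the form (1.3) with infinite mass. It satisfies the pointwise statements (1.9)–(1.11) below. They leave large amplitudes open, and point to the large self-similar Navier–Stokes solutions of Jia and Šverák [JS] as a model.

The large-data theory of DiPerna and Lions [DL] does not settle the question. It assumes finite mass, and it gives no uniqueness from which self-similarity could be deduced. The homoenergetic self-similar solutions of [JNV] belong to a different problem, in which the spatial dependence is prescribed.

### New results

For $(X,V)\in\mathbb R^6$ put $F^{\rm fr}(X,V)=f_0(X-V,V)$. This is the profile of the free flow. Put also $\ell=\langle X\rangle^{1/(1+\beta)}$.

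**Theorem 1 (data of arbitrary size).** *Assume (1.2), (1.5) and (1.7). Then (1.1) has a global mild solution $f$ of the self-similar form (1.3) with datum (1.4). It has the following properties.*

*(a) For every $r$, $\int_{|X|\le r}\int F(1+|V|^2+|\log F|)\,dV\,dX<\infty$. Moreover $f$ is a renormalized solution: $Q^\pm(f)/(1+f)\in L^1_{\rm loc}$, and $(\partial_t+v\cdot\nabla_x)\log(1+f)=Q(f)/(1+f)$ in distributions.*

*(b) $F=F^{\rm fr}+P+F^{\rm c}$, where*
$$|P|\le C_p\,\ell^{-k-1}\langle \ell^{-\beta}V\rangle^{-p}\ \text{ for every }p,\qquad \iint(1+|X|^2+|V|^2)\,|F^{\rm c}|\,dX\,dV<\infty .$$

*(c) For every $r$,*
$$\int_{|x|\le r}\int(1+|v|^2)\,|f(t,x,v)-f_0(x-tv,v)|\,dv\,dx\longrightarrow0\qquad(t\downarrow0).$$
*The rate is $O(t)$ if $\beta\ge0$.*

*(d) $f(t)$ has infinite mass for every $t>0$.*

**Theorem 2 (pointwise bounds for small data).** *In Theorem 1, let $\beta=1/(m-1)$ with $m>1$, and suppose that*
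$$-2<\gamma<\min(1,2m-2),\qquad \int_{-1}^1b(\xi)\log\frac e{1-\xi^2}\,d\xi<\infty .$$
*Put $\kappa=m+2+\gamma$ and $\varrho(y,v)=|y|^{1/m}+|v|$. There is $\varepsilon_0(m,\gamma,b)>0$ with the following property. If $\varepsilon:=\sup\varrho^\kappa f_0\le\varepsilon_0$, then the solution can be chosen so that*
$$f^\#(t,y,v)\le2\varepsilon\,\varrho(y,v)^{-\kappa}, \tag{1.9}$$
$$f^\#(t)\to f_0\quad\text{in }L^\infty_{\rm loc}(\mathbb R^6\setminus\{0\})\text{ as }t\downarrow0. \tag{1.10}$$
*If also $\gamma>1-m$, then*
$$\rho_f(t,x)\le C\varepsilon\,t^{-1-\gamma\beta}\langle t^{-1-\beta}x\rangle^{-(m-1+\gamma)/m}. \tag{1.11}$$

Theorem 1 solves the large-amplitude existence problem of [NYY], with their notion of solution. It also passes from Maxwell molecules to all cutoff soft potentials, hard potentials and hard spheres, and from $\beta>0$ to the whole range (1.7).

Theorem 2 with $\gamma=0$ contains the main theorem of [NYY]. It applies to every $b\in L^p$ with $p>1$.

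For large data we do not prove (1.9)–(1.11); statements (b) and (c) take their place. We do not claim uniqueness.

### Method and credits

We solve a truncated profile equation (§3) and compare its solution $F$ with an approximate solution $G$ supported far from the origin (§4). A weighted $L^1$ inequality bounds the mass and energy of $|F-G|$ with no smallness assumption (§5).

The main difficulty is the entropy. The total entropy is not finite, and the flux in a localized entropy inequality is not controlled by the energy. In §6 we use instead a functional of the difference $F-G$. A pointwise inequality (Lemma 9) bounds its production *linearly* in $|F-G|$. This gives enough compactness to pass to the limit (§7).

Several ideas come from earlier work.

- The use of the exact scaling of the mass of a difference is from [NYY]. So is the orthogonality argument in §8.
- Cutting off a large background near the origin follows Bradshaw and Tsai [BT].
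- Lemma 7 is of the type used by Di Blasio [DB], and by Lions [L] for weak–strong uniqueness.
- The normalized collision operator and the compactness scheme follow [DL].
- The comparison of gain and loss through entropy dissipation goes back to Arkeryd [A].

Apart from textbook results, the only theorem we quote is the velocity averaging lemma.

## 2. Preliminaries

### Subkernels

A *subkernel* is a measurable function $\tilde B(X,V,V_*,\sigma)$ with $0\le\tilde B\le B$ that is invariant under the two measure-preserving involutions
$$(V,V_*,\sigma)\mapsto(V_*,V,-\sigma),\qquad (V,V_*,\sigma)\mapsto\Big(V',V_*',\frac{V-V_*}{|V-V_*|}\Big).$$
Its operators are written $\tilde Q,\tilde Q^\pm,\tilde L$, or with the kernel as a subscript. Put $\Delta\varphi=\varphi'+\varphi_*'-\varphi-\varphi_*$. If $H\ge0$ and $\varphi\,\tilde Q^\pm(H)$ are integrable, then
$$\int\tilde Q(H)\varphi\,dV=\frac12\iiint\tilde B\,HH_*\,\Delta\varphi=\frac14\iiint\tilde B\,(HH_*-H'H_*')\,\Delta\varphi. \tag{2.1}$$
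Energy conservation and $-3<\gamma\le1$ give
$$\max(\langle z\rangle,\langle z_*\rangle)\le\langle z'\rangle\langle z_*'\rangle\le\langle z\rangle^2\langle z_*\rangle^2,\qquad \int|z-z_*|^\gamma\langle z_*\rangle^{-5}dz_*\le C\langle z\rangle. \tag{2.2}$$

### Characteristics

Write $Z=(X,V)$ and $Y=X-V$. For $s>0$, let $Z_s$ be the point with coordinates
$$Y_s=s^{-1-\beta}Y,\qquad V_s=s^{-\beta}V.$$
Then $(Z_s)_t=Z_{st}$. If $f$ is given by (1.3), then
$$f^\#(s,Y,V)=s^{-k}F(Z_s),\qquad Q^\pm(f)^\#(s,Y,V)=s^{-k-1}Q^\pm(F)(Z_s).$$

We write $\mathcal TH=S$ if, for a.e. $Z$, the function $s\mapsto s^{-k}H(Z_s)$ is locally absolutely continuous on $(0,\infty)$ with derivative $s^{-k-1}S(Z_s)$. On smooth functions,
$$\mathcal T=-k+D,\qquad D=(V-(1+\beta)X)\cdot\nabla_X-\beta V\cdot\nabla_V .$$
The profile equation is $\mathcal TF=Q(F)$, and $\mathcal TF^{\rm fr}=0$. We have $\mathcal T(\varphi H)=\varphi\,\mathcal TH+H\,D\varphi$. The operator $\mathcal T$ obeys the usual chain rule for functions that are positively homogeneous of degree one.

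Put $\psi=1+|Y|^2+|V|^2$, and let $L^1_\psi$ be the space with norm $\|H\|_\psi=\int\psi|H|\,dZ$. At fixed $X$, each of $1,|V|^2,|Y|^2$ is a collision invariant. Define $\mathcal P_sH(Z)=s^{-3-6\beta}H(Z_s)$. A change of variables gives
$$\int\omega\,\mathcal P_sH=s^{j}\int\omega H\qquad\text{for }(\omega,j)=(1,0),\ (|V|^2,2\beta),\ (|Y|^2,2+2\beta). \tag{2.3}$$
For $\Lambda\ge0$ define
$$\mathcal R_\Lambda S(Z)=\int_0^1s^{\Lambda-k-1}S(Z_s)\,ds=\int_0^1s^{\Lambda+\alpha-1}\mathcal P_sS(Z)\,ds.$$
The group property and (2.3) give, for $S\in L^1_\psi$,
$$(\mathcal T+\Lambda)\mathcal R_\Lambda S=S,\qquad\|\mathcal R_\Lambda S\|_\psi\le\frac{\|S\|_\psi}{\Lambda+\alpha_0}. \tag{2.4}$$

**Lemma 3.** *Let $(\omega,j)$ be as in (2.3). If $\mathcal TH=S$ and $\omega H,\omega S\in L^1$, then $(\alpha+j)\int\omega H=\int\omega S$.*

*Proof.* Integrate $2^{-k}H(Z_2)-H(Z)=\int_1^2s^{-k-1}S(Z_s)\,ds$ against $\omega\,dZ$ and use (2.3). ∎

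### Compactness

We use the $L^1$ velocity averaging lemma [GLPS], in the form of [DL, §IV]:

> If $g_n$ and $(\partial_t+v\cdot\nabla_x)g_n$ are relatively weakly compact in $L^1_{\rm loc}((0,\infty)\times\mathbb R^6)$, and $\varphi(t,x,v)$ is bounded and measurable with compact support in $(0,\infty)\times\mathbb R^6$, then $\int g_n\varphi\,dv$ is relatively compact in $L^1(dt\,dx)$.

Let $\mathcal C_r=\{|X|\le r\}\times\mathbb R^3$.

**Lemma 4.** *Let $0\le F_n\rightharpoonup F$ in $L^1(\mathcal C_r)$ for every $r$. Suppose that $\mathcal TF_n/(1+F_n)$ is relatively weakly compact in $L^1_{\rm loc}$. Then:*

*(i) $\int F_n\varphi\,dV\to\int F\varphi\,dV$ in $L^1_{\rm loc}(dX)$ for every $\varphi\in L^\infty(\mathbb R^3_V)$.*

*(ii) If $\tilde B$ is a bounded subkernel with compact support and $\delta>0$, then*
$$\frac{\tilde Q^\pm(F_n)}{1+\delta\rho_{F_n}}\rightharpoonup\frac{\tilde Q^\pm(F)}{1+\delta\rho_F}\quad\text{in }L^1(\mathbb R^6).$$

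*Proof.* (i) By tightness we may assume that $\varphi$ has compact support. Define $f_n$ from $F_n$ by (1.3). For each $\eta>0$, the averaging lemma applies to $f_n/(1+\eta f_n)$. By uniform integrability, these functions tend to $f_n$ in $L^1_{\rm loc}$ as $\eta\to0$, uniformly in $n$. Hence $\int f_n\,\varphi(t^{-\beta}v)\,dv$ converges strongly in $L^1_{\rm loc}(dt\,dx)$. Changing variables gives (i).

(ii) Consider $F_nF_{n*}/(1+\delta\rho_{F_n})$ on $\{|X|\le r\}\times\mathbb R^6$. Let $A_{n,\lambda}=\{F_n>\lambda\text{ or }|V|>\lambda\}$. The integral over $(X,V)\in A_{n,\lambda}$ is at most $\delta^{-1}\int_{\mathcal C_r\cap A_{n,\lambda}}F_n$, which is uniformly small for large $\lambda$. The same holds in the variable $V_*$. On the remaining set the functions are bounded, with bounded support. So the sequence is relatively weakly compact in $L^1$.

Testing against products $\varphi_0(X)\varphi_1(V)\varphi_2(V_*)$ and using (i) identifies the limit as $FF_*/(1+\delta\rho_F)$. The gain and loss terms are images of this function under bounded linear maps between $L^1$ spaces. This proves (ii). ∎

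## 3. The truncated problem

For $n\ge1$ let
$$B_n=\min(B,n)\,\mathbf 1_{\{|X|\le n\}}\,\mathbf 1_{\{|V|^2+|V_*|^2\le n^2\}}.$$
We write $H\in L\log L$ if $\int|H|\log(2+|H|)<\infty$. A *barrier* is a measurable, a.e. finite $W\ge0$ with $F^{\rm fr}+\mathcal R_0Q^+(W)\le W$. Barriers are needed only for Theorem 2.

**Proposition 5.** *For each $n$ there are $F_n\ge0$ and a measurable $\theta_n(X)$, with $(1+\rho_{F_n}/n)^{-1}\le\theta_n\le1$, such that the following hold for the subkernel $\tilde B=\theta_nB_n$.*

*(i) $\mathcal TF_n=\tilde Q(F_n)$ and $F_n-F^{\rm fr}\in L^1_\psi$.*

*(ii) $F_n$ is the sum of a function in $L\log L$ and a function bounded by a polynomial. The functions $\tilde Q^\pm(F_n)$ have compact support and belong to $L\log L$.*

*(iii) If a barrier $W$ is given, one can take $F_n\le W$.*

*Proof.* In this proof constants may depend on $n$. Let $\zeta(Y)$ be smooth, radially nonincreasing, compactly supported, and equal to $1$ for $|Y|\le2n$. Put
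$$S=F^{\rm fr}D\zeta=-(1+\beta)(Y\cdot\nabla\zeta)F^{\rm fr}\ge0.$$
Then $S\in L^\infty\cap L^1_\psi$ and $\mathcal R_0S=\zeta F^{\rm fr}$.

Let $\Lambda=4\pi n^2$ and $\operatorname{Ent}H=\int H\log H$. The set
$$\mathcal K=\Big\{H\ge0:\ \int H=\frac1\alpha\int S,\quad\|H\|_\psi\le C_1,\quad\operatorname{Ent}H\le C_2\Big\}$$
is convex and weakly compact in $L^1$. It is therefore weakly metrizable. For $H\in\mathcal K$ define
$$\hat F=\mathcal R_\Lambda(\Lambda H+S),\qquad\theta=(1+\rho_{\hat F}/n)^{-1},\qquad\Theta H=\hat F+\Lambda^{-1}\theta\,Q_{B_n}(\hat F).$$

*The transport step.* With $\vartheta=\Lambda/(\Lambda+\alpha)<1$,
$$\hat F=\int_0^1\mathcal P_s\big[\vartheta H+(1-\vartheta)S/\alpha\big]\,(\Lambda+\alpha)s^{\Lambda+\alpha-1}\,ds.$$
This is a convex combination of functions with the same mass as $H$. Also,
$$\operatorname{Ent}\mathcal P_sH=\operatorname{Ent}H+(3+6\beta)\log(1/s)\int H.$$
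Jensen's inequality and (2.4) give
$$\int\hat F=\int H,\qquad\|\hat F\|_\psi\le\frac{\Lambda}{\Lambda+\alpha_0}\|H\|_\psi+C,\qquad\operatorname{Ent}\hat F\le\vartheta\operatorname{Ent}H+C, \tag{3.1}$$
with $C$ independent of $C_1$ and $C_2$. The same computation with $\Lambda=0$ shows that $\zeta F^{\rm fr}\in\mathcal K$ when $C_1,C_2$ are large.

*The collision step.* Fix $X$ at which $\hat F$ has mass $\rho\in(0,\infty)$ and finite energy and entropy. Put $p=\hat F/\rho$ and $\eta=4\pi\rho\theta B_n/\Lambda\in[0,1]$. Then
$$\Pi=(1-\eta)\,pp_*+\eta\,p'p_*'$$
is a probability density for $dV\,dV_*\,d\sigma/4\pi$. Both of its velocity marginals equal $\bar p=\Theta H/\rho$. In particular $\Theta H\ge0$. Subadditivity of entropy, followed by convexity and the invariance of $\eta$, gives
$$2\int\bar p\log\bar p\le\int\Pi\log\Pi\le2\int p\log p .$$
Hence $\operatorname{Ent}\Theta H\le\operatorname{Ent}\hat F$. By (2.1), $\Theta H$ has the same mass and the same $L^1_\psi$ norm as $\hat F$. So (3.1) gives $\Theta\mathcal K\subset\mathcal K$ for large $C_1,C_2$.

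*The fixed point.* Suppose $H_i\rightharpoonup H$ in $\mathcal K$. Then $\hat F_i$ and $\mathcal T\hat F_i=\Lambda(H_i-\hat F_i)+S$ converge weakly in $L^1$. Lemma 4(ii) gives $\Theta H_i\rightharpoonup\Theta H$. The Schauder–Tychonoff theorem provides a fixed point $H$, and for it
$$\mathcal T\hat F=\theta\,Q_{B_n}(\hat F)+S.$$

Put $F_n=\hat F+(1-\zeta)F^{\rm fr}$ and $\theta_n=\theta$. All four velocities in a collision with $B_n\ne0$ satisfy $|Y|\le2n$, so $\tilde Q^\pm(F_n)=\tilde Q^\pm(\hat F)$. Since $\mathcal T((1-\zeta)F^{\rm fr})=-S$, we obtain (i). Statement (ii) follows from $H,\hat F\in L\log L$, $\tilde Q^-(\hat F)\le\Lambda\hat F$ and $\tilde Q^+(\hat F)\le\Lambda H$.

For (iii), put $U=\mathcal R_0(S+Q^+(W))$, so that $U+(1-\zeta)F^{\rm fr}\le W$. Add to $\mathcal K$ the closed convex constraint
$$H\le U+\Lambda^{-1}Q^+(W).$$
It is satisfied by $\zeta F^{\rm fr}$. Tonelli's theorem gives $\mathcal R_\Lambda(\Lambda\mathcal R_0+1)=\mathcal R_0$ on nonnegative functions. So the constraint implies $\hat F\le U\le W$, and it is preserved by $\Theta$. The resulting $F_n$ is at most $W$. ∎

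## 4. An approximate solution in the far field

From now on $z=\ell^{-\beta}V$. For integers $j\ge0$, let $\mathcal S_j$ be the space of measurable functions with
$$|H(X,V)|\le C_p\,\ell^{-k-j}\langle z\rangle^{-p}\quad\text{for every }p.$$
A family is *bounded* in $\mathcal S_j$ if each $C_p$ can be chosen uniformly.

Since $-k+(3+\gamma)\beta=-1$, rescaling the velocities and using (2.2) gives, for $H_1\in\mathcal S_i$ and $H_2\in\mathcal S_j$,
$$|\tilde LH_2|\le C\ell^{-j-1}\langle z\rangle,\qquad\tilde Q^+(H_1,H_2),\ H_1\tilde LH_2\in\mathcal S_{i+j+1}. \tag{4.1}$$
For the gain term we used $(\langle z'\rangle\langle z_*'\rangle)^{-p-6}\le\langle z\rangle^{-p-1}\langle z_*\rangle^{-5}$. The bounds in (4.1) are uniform over all subkernels.

**Proposition 6.** *For every subkernel $\tilde B$ and every $R\ge1$ there is $G\ge0$, vanishing for $|X|<R/2$, with the following properties.*

*(i) $G$ is bounded in $\mathcal S_0$, uniformly in $\tilde B$ and $R$.*

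*(ii) For fixed $R$, the error $E=\mathcal TG-\tilde Q(G)$ is bounded in $\mathcal S_0$ and in $L^1_\psi$, uniformly in $\tilde B$.*

*(iii) $G=F^{\rm fr}+P-u_0$, where $P$ is uniformly bounded in $\mathcal S_1$, and $u_0\in L^1_\psi$ does not depend on $\tilde B$. If $\tilde B$ has compact support, then $P\in L^1_\psi$.*

*Proof.* Let $\Omega=\{|Y|\ge1+2|V|\}$. On $\Omega$ we have $\langle X\rangle\asymp|Y|$. If $Z\in\Omega$ and $s\le1$, then
$$Z_s\in\Omega,\qquad\ell(Z_s)\asymp\ell(Z)/s,\qquad\langle z(Z_s)\rangle\asymp\langle z(Z)\rangle .$$
Since $\int_0^1s^{j-1}ds<\infty$ for $j\ge1$, it follows that
$$\mathbf 1_\Omega F^{\rm fr}\in\mathcal S_0,\qquad\mathbf 1_\Omega\mathcal R_0:\mathcal S_j\to\mathcal S_j\ \text{ is bounded for }j\ge1. \tag{4.2}$$

Put $G_0=\mathbf 1_\Omega F^{\rm fr}$ and $G_{-1}=0$. Given $0\le G_j\in\mathcal S_0$, define $G_{j+1}=0$ off $\Omega$, and on $\Omega$ define
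$$G_{j+1}(Z)=e^{-A_j(0)}F^{\rm fr}(Z)+\int_0^1e^{-A_j(s)}s^{-k-1}\tilde Q^+(G_j)(Z_s)\,ds,\qquad A_j(s)=\int_s^1\tilde LG_j(Z_\tau)\frac{d\tau}\tau .$$
By (4.1) and (4.2), $A_j(0)$ is finite and $0\le G_{j+1}\in\mathcal S_0$. On $\Omega$,
$$\mathcal TG_{j+1}+G_{j+1}\tilde LG_j=\tilde Q^+(G_j),\qquad s^{-k}G_{j+1}(Z_s)\to F^{\rm fr}(Z)\quad(s\to0).$$

We claim that $g_j=G_j-G_{j-1}\in\mathcal S_j$. This holds for $j=0$. On $\Omega$,
$$\mathcal Tg_{j+1}+g_{j+1}\tilde LG_j=\tilde Q^+(g_j,G_j)+\tilde Q^+(G_{j-1},g_j)-G_j\tilde Lg_j ,$$
with zero data at $s=0$. If $g_j\in\mathcal S_j$, the right side lies in $\mathcal S_{j+1}$. Since $\tilde LG_j\ge0$, $|g_{j+1}|$ is at most $\mathcal R_0$ of the modulus of the right side. Now (4.2) proves the claim.

Fix an integer $N>\alpha+2+2\beta$. Since $\psi\le C\ell^{2+2\beta}\langle z\rangle^2$, integration shows that $\mathcal S_N\subset L^1_\psi$. Let $0\le\chi_0\le1$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put
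$$\chi=\chi_0\Big(\frac{|Y|}{R+2|V|}\Big),\qquad G=\chi G_N .$$
Then $\chi$ is supported in $\Omega\cap\{|X|\ge R/2\}$, $D\chi$ is bounded, and (i) holds.

Both $1-\chi$ and $D\chi$ are supported in $\{|Y|\le2R+4|V|\}$. There $\ell^{1+\beta}\le C_R+5\ell^\beta|z|$, so $\ell\le C_R\langle z\rangle$. Hence multiplication by $1-\chi$ or by $D\chi$ maps $\mathcal S_0$ boundedly into $\mathcal S_N$. Now
$$E=G_ND\chi+\chi\big[\tilde Q^+(G_{N-1})-\tilde Q^+(G_N)+G_N\tilde Lg_N\big]-(1-\chi)\tilde Q(G_N)+\big[\tilde Q(G_N)-\tilde Q(\chi G_N)\big].$$
By (4.1), each of the four terms is bounded in $\mathcal S_N$. This proves (ii).

For (iii), take $P=\chi(G_N-G_0)$ and $u_0=(1-\chi)F^{\rm fr}$. The function $\psi u_0$ is integrable on $\{|Y|\le4R\}$ by (1.6) and (1.7). On the rest of its support $|V|\ge|Y|/8$. There the second argument of $\phi$ has size at least $|Y|^{1/(1+\beta)}/8$, and (1.5) gives integrability. Finally,
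$$|P|\le\mathcal R_0\big(\tilde Q^+(G_{N-1})+G_N\tilde LG_{N-1}\big).$$
If $\tilde B$ has compact support, the argument of $\mathcal R_0$ is bounded with compact support, and (2.4) applies. ∎

## 5. Uniform bounds on mass and energy

In §§5–6 we fix $n$ and write $F=F_n$ and $\tilde B=\theta_nB_n$. We let $G$ be given by Proposition 6 *for this subkernel*, and put $u=F-G$. By Propositions 5(i) and 6(iii),
$$u\in L^1_\psi,\qquad\mathcal Tu=\tilde Q(F)-\tilde Q(G)-E. \tag{5.1}$$
From now on, constants do not depend on $n$. We set $\operatorname{sgn}0=1$.

**Lemma 7.** *If $\omega\ge0$ is a linear combination of $1,|V|^2,|Y|^2$, then for a.e. $X$,*
$$\int\omega\operatorname{sgn}(u)\big(\tilde Q(F)-\tilde Q(G)\big)\,dV\le2\int|u|\,L(\omega G)\,dV .$$

*Proof.* Let $\iota=\mathbf 1_{\{u<0\}}$, so that $\operatorname{sgn}u=1-2\iota$. Since $\Delta\omega=0$, (2.1) shows that the left side equals
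$$\iiint\tilde B\,(GG_*-FF_*)\,\Delta(\omega\iota).$$

- If $\iota=\iota_*=1$, then $GG_*\ge FF_*$ and $\Delta(\omega\iota)\le0$.
- If $\iota=\iota_*=0$, then $GG_*\le FF_*$ and $\Delta(\omega\iota)\ge0$.
- If $\iota=1$ and $\iota_*=0$, then $GG_*-FF_*=|u|G_*-F|u_*|$, $F\le G$, and $-\omega\le\Delta(\omega\iota)\le\omega_*$. The product is at most $|u|\,\omega_*G_*+|u_*|\,\omega G$.

The remaining case is symmetric to the third. So the last bound holds in every case, and we integrate it. ∎

**Proposition 8.** *One can fix $R$, independently of $n$, so that $\|u\|_\psi\le C$.*

*Proof.* For $0<\delta\le1$ let $\omega=|V|^2+\delta^2(1+|Y|^2)$. With absolute constants,
$$\omega\asymp|V|^2+\delta^2\langle X\rangle^2=\ell^{2\beta}\big(|z|^2+\delta^2\ell^2\big).$$
Take $R=R(\delta)$ so large that $G(X,\cdot)=0$ unless $\delta\ell\ge1$. Where $\delta\ell\ge1$, we have $\omega\le C\ell^{2\beta}\delta^2\ell^2\langle z\rangle^2$. Proposition 6(i) and (4.1) then give
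$$L(\omega G)\le C\ell^{2\beta}\delta^2\ell\,\langle z\rangle\le C\delta\,\ell^{2\beta}\big(\delta^2\ell^2+\langle z\rangle^2\big)\le C_0\,\delta\,\omega ,$$
where $C_0$ does not depend on $\delta$, $R$ or $n$. Fix $\delta$ with $4C_0\delta\le\alpha_0$. This also fixes $R$.

Apply Lemma 3 to $\mathcal T|u|=\operatorname{sgn}(u)\,\mathcal Tu$ with each of the three weights. With (5.1) and Lemma 7 this gives
$$\alpha_0\int\omega|u|\le2\int|u|\,L(\omega G)+\int\omega|E|\le\frac{\alpha_0}2\int\omega|u|+C .$$
The integral $\int\omega|u|$ is finite, and $\omega\ge\delta^2\psi$. The claim follows. ∎

## 6. Uniform bounds on entropy and dissipation

Fix a constant $C_*$, independent of $n$, such that
$$M:=C_*\ell^{-k}\langle z\rangle^{-10}\ \ge\ \max(G,|E|).$$
Direct computation gives $|\nabla_X\log M|\le C\langle X\rangle^{-1}$ and $|V\cdot\nabla_V\log M|\le10$. Hence
$$|\log M|+|D\log M|+|\mathcal TM|/M\le C\psi. \tag{6.1}$$

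Let $w=u_+$. For a collision define
$$\mu=MM_*,\qquad a=(M+w)(M_*+w_*),\qquad d=FF_*-GG_*,\qquad r=|u|M_*+M|u_*|.$$
A prime denotes the same quantity at $(V',V_*')$. Put
$$\lambda=\log(\mu'/\mu),\qquad J=(d-d')\log(a'/a).$$
The next lemma uses only $F\ge0$ and $0\le G\le M$. Its first bound is linear in $u$.

**Lemma 9.** *Let $\Xi=r\,(2+\lambda_-+e^{\lambda/2})$, so that $\Xi'=r'(2+\lambda_++e^{-\lambda/2})$. Then*
$$J\le\Xi+\Xi' . \tag{6.2}$$
*Moreover, for every $K\ge2$,*
$$F'F_*'\le Ka+2\mu'+\frac{2J_-}{\log K}. \tag{6.3}$$

*Proof.* Put $c=a-\mu=ww_*+wM_*+Mw_*\ge0$. From $F\le G+w$ we get $d\le c$. From $F=(G-u_-)+w$ and $G-u_-\ge0$ we get
$$d\ge ww_*-u_-M_*-M(u_-)_*=c-r.$$
Also $d\ge-GG_*\ge-\mu$. Thus
$$\max(c-r,-\mu)\le d\le c. \tag{6.4}$$
The arithmetic–geometric mean inequality gives $\sqrt{a/\mu}\le1+r/(2\mu)$. Therefore
$$\log\frac a\mu\le\frac r\mu,\qquad\frac c{\sqrt a}\le2(\sqrt a-\sqrt\mu)\le\frac r{\sqrt\mu}. \tag{6.5}$$

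To prove (6.2) we may assume $J>0$. Both sides are symmetric in primed and unprimed quantities, so we may assume $a'>a$ and $d>d'$. By (6.4),
$$J\le\big(c+\min(r',\mu')\big)\log(a'/a).$$
By (6.5), $\log(a'/a)\le\log(a'/\mu)\le\lambda_++r'/\mu'$. So
$$\min(r',\mu')\log(a'/a)\le r'(1+\lambda_+).$$
Next, (6.4) gives $c'\le d'+r'<d+r'\le c+r'$. Hence $a'\le a+r'+\mu'$. Using $\log(1+x)\le\min(x,\sqrt x)$, $c\le a$ and (6.5), we find
$$c\log\frac{a'}a\le c\log\Big(1+\frac{r'}a\Big)+c\log\Big(1+\frac{\mu'}a\Big)\le r'+\frac c{\sqrt a}\sqrt{\mu'}\le r'+re^{\lambda/2}.$$
Adding the last two bounds proves (6.2).

For (6.3), suppose $F'F_*'>Ka+2\mu'$. Then $a'\ge F'F_*'>Ka$, and
$$d'-d\ge F'F_*'-\mu'-a\ge\tfrac12F'F_*'.$$
So $J_-\ge\frac12F'F_*'\log K$. ∎

**Proposition 10.** *Let $e_n(X,V)=\iint\tilde B\,J_-\,d\sigma\,dV_*$. Then*
$$\int w\log(1+w/M)\,dZ+\int e_n\,dZ\le C.$$

*Proof.* Define
$$h=(M+w)\log(1+w/M)-w,\qquad\mathcal H=h+u\log M .$$
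We have $0\le h\le w\log(1+w/M)\le h+w$. Proposition 5(ii), (6.1) and $u\in L^1_\psi$ show that $h$ and $\mathcal H$ are integrable for each $n$.

As a function of $(u,M)$, $h$ is $C^1$ and homogeneous of degree one. Its derivatives are $\partial_uh=\log(1+w/M)$ and $\partial_Mh=\log(1+w/M)-w/M$. In particular $|\partial_Mh|\le w/M$. By (5.1),
$$\mathcal T\mathcal H=\big(\tilde Q(F)-\tilde Q(G)\big)\log(M+w)+\mathcal E,\qquad\mathcal E=-E\log(M+w)+\partial_Mh\;\mathcal TM+u\,D\log M .$$
We have $|\log(M+w)|\le|\log M|+w/M$ and $|E|\le M$. With (6.1) this gives $|\mathcal E|\le C\psi(|E|+|u|)$.

The functions $\tilde Q^\pm(F)\log(M+w)$ and $\tilde Q^\pm(G)\log(M+w)$ are integrable. This follows from Proposition 5(ii), the compact support of $\tilde B$, and $x\log(2+y)\le x\log(2+x)+y\log(2+y)$. Lemma 3, (2.1) and Proposition 8 therefore give
$$\alpha\int h+\frac14\int e_n\le C+\frac14\int dX\iiint\tilde B\,J_+ . \tag{6.6}$$

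By (2.2), $e^{\lambda/2}\le\langle z_*\rangle^5$ and $\lambda_-\le10\log(\langle z\rangle\langle z_*\rangle)$. Hence
$$M_*(2+\lambda_-+e^{\lambda/2})\le C\ell^{-k}\langle z\rangle\langle z_*\rangle^{-5}.$$
By (6.2), the collision symmetries and (2.2),
$$\iiint\tilde B\,J_+\le4\iiint B\,|u|\,M_*(2+\lambda_-+e^{\lambda/2})\le C\int\ell^{-1}\langle z\rangle^2|u|\,dV .$$
Finally, $\ell^{-1}\langle z\rangle^2=\ell^{-1}+\ell^{-1-2\beta}|V|^2\le\psi$, because $\beta>-1/2$. So the right side of (6.6) is bounded, by Proposition 8. ∎

## 7. Proof of Theorem 1

Write $Q_n^\pm=\theta_nQ^\pm_{B_n}(F_n)$ and $\bar F_n=F_n+M$. In the notation of §6, $w\le F_n\le M+w$. Propositions 8 and 10 give
$$\int_{\mathcal C_r}F_n(1+|V|^2+\log^+F_n)\le C_r,\qquad\|e_n\|_{L^1}\le C. \tag{7.1}$$
By (6.3), every subkernel $\hat B\le\theta_nB_n$ satisfies
$$Q^+_{\hat B}(F_n)\le K\bar F_nL_{\hat B}\bar F_n+2Q^+_{\hat B}(M)+\frac{2e_n}{\log K}\qquad(K\ge2). \tag{7.2}$$
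By (2.2), $LM$ and $Q^+(M)$ are locally bounded.

We pass to subsequences freely. By (7.1) and the Dunford–Pettis theorem, $F_n\rightharpoonup F\ge0$ in $L^1(\mathcal C_r)$ for every $r$. Since $0\le1-\theta_n\le\rho_{F_n}/n$, we may assume $\theta_n\to1$ a.e.

**Step 1: the collision frequency converges strongly.** For $j\ge r$ and $H\ge0$,
$$\int_{|X|,|V|\le r}L_{B-B_j}H\le\epsilon_j(r)\int_{\mathcal C_r}\langle V\rangle^2H,\qquad\text{where }\epsilon_j(r)\to0\text{ as }j\to\infty. \tag{7.3}$$
Indeed, $\int_{|V|\le r}\int(B-B_j)\,d\sigma\,dV$ is at most $C_r\langle V_*\rangle$, and it tends to zero uniformly for bounded $V_*$.

Also $L_{B_j}F_n\le4\pi j\rho_{F_n}$, and $\rho_{F_n}$ converges weakly in $L^1_{\rm loc}$. With (7.3), this shows that $LF_n$ is locally uniformly integrable. The same is then true of $Q_n^-/(1+F_n)$. By (7.2) with $K$ large, it is also true of $Q_n^+/(1+F_n)$.

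So Lemma 4 applies. Use part (i) for each fixed $V$, and then dominated convergence in $V$. This gives $L_{B_j}F_n\to L_{B_j}F$ in $L^1_{\rm loc}$. By (7.3), $LF_n\to LF$ in $L^1_{\rm loc}$. Along a further subsequence,
$$\rho_{F_n}\to\rho_F\ \text{ a.e.},\qquad\nu:=\sup_nL\bar F_n\in L^1_{\rm loc}.$$

**Step 2: uniform integrability along most characteristics.** Fix $T>1$ and $i\ge1$. Put
$$\Gamma=\Big\{Z:\ |Z|\le i,\ \int_{1/T}^T\nu(Z_s)\frac{ds}s\le i\Big\},\qquad\Sigma=(1/T,T)\times\Gamma .$$
As $i\to\infty$, the sets $\Gamma$ exhaust $\mathbb R^6$ up to a null set. Write $H^\flat(s,Z)=H(Z_s)$. The map $H\mapsto H^\flat$ is bounded from $L^1$ of a large ball to $L^1(\Sigma)$.

Since $\mathcal TF_n\ge-\nu F_n$, we have $s^{-k}F_n(Z_s)\le e^i\,T^{-k}F_n(Z_T)$ on $\Sigma$. Therefore
$$\bar F_n^\flat\le g_n(Z):=C_{i,T}\big(1+F_n(Z_T)\big),$$
and $g_n$ is uniformly integrable on $\Gamma$. For every subkernel $\hat B$ and every $A>0$,
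$$(\bar F_nL_{\hat B}\bar F_n)^\flat\le A\,(L_{\hat B}\bar F_n)^\flat+g_n\mathbf 1_{\{g_n>A\}}\,\nu^\flat. \tag{7.4}$$
The last term has integral over $\Sigma$ at most $Ti\int_\Gamma g_n\mathbf 1_{\{g_n>A\}}$. This tends to zero as $A\to\infty$, uniformly in $n$.

Taking $\hat B=B$ in (7.4) shows that $(\bar F_nL\bar F_n)^\flat$ is uniformly integrable on $\Sigma$. Taking $\hat B=B-B_j$ and using (7.3) shows that $(\bar F_nL_{B-B_j}\bar F_n)^\flat\to0$ in $L^1(\Sigma)$ as $j\to\infty$, uniformly in $n$.

Now apply (7.2) with $\hat B=\theta_nB_n$, and with $\hat B=\theta_n(B_n-B_j)$ for $n\ge j$. By dominated convergence, $Q^+_{B-B_j}(M)\to0$ in $L^1_{\rm loc}$. Since $K$ is arbitrary, we conclude that $(Q_n^\pm)^\flat$ are uniformly integrable on $\Sigma$, and that
$$\lim_{j\to\infty}\ \sup_{n\ge j}\big\|\big(Q_n^\pm-\theta_nQ^\pm_{B_j}(F_n)\big)^\flat\big\|_{L^1(\Sigma)}=0. \tag{7.5}$$

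**Step 3: the limit equation.** Fix $j$. The sequence $(\theta_nQ^\pm_{B_j}(F_n))^\flat$, $n\ge j$, is dominated by $(Q_n^\pm)^\flat$. So it is relatively weakly compact in $L^1(\Sigma)$. Let $q$ be a weak limit point.

Weak $L^1$ limits commute with multiplication by uniformly bounded, a.e. convergent factors. We apply this to the factors $\theta_n$ and $(1+\rho_{F_n})^{-1}$. Lemma 4(ii) then gives
$$\frac q{1+\rho_F^\flat}=\frac{Q^\pm_{B_j}(F)^\flat}{1+\rho_F^\flat}.$$
Hence $q=Q^\pm_{B_j}(F)^\flat$.

As $j\to\infty$, these limits increase to $Q^\pm(F)^\flat$ and stay bounded in $L^1(\Sigma)$. With (7.5) we obtain
$$Q^\pm(F)^\flat\in L^1(\Sigma),\qquad(Q_n^\pm)^\flat\rightharpoonup Q^\pm(F)^\flat\quad\text{in }L^1(\Sigma).$$
Pass to the weak limit in the integrated form of $\mathcal TF_n=Q_n^+-Q_n^-$. Then let $i\to\infty$ and $T\to\infty$. For every $t>0$ and a.e. $Z$,
$$t^{-k}F(Z_t)=F(Z)+\int_1^ts^{-k-1}Q(F)(Z_s)\,ds .$$
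By Fubini's theorem, for a.e. $Z$ this holds for a.e. $t$. Replace $F(Z)$ by
$$\liminf_{j\to\infty}\ j\int_{1-1/j}^1s^{-k}F(Z_s)\,ds,$$
or by $0$ where this is infinite. This changes $F$, and hence $Q^\pm(F)$, only on a null set. After the change, for a.e. $Z$ the identity holds for all $t$. Thus $\mathcal TF=Q(F)$. Define $f$ by (1.3).

**Step 4: proof of (b) and (c).** By Propositions 6(iii) and 8, $F_n-F^{\rm fr}$ is the sum of a bounded sequence in $\mathcal S_1$ and a bounded sequence in $L^1_\psi$. Take a weak-$*$ limit of the first sequence in $L^\infty_{\rm loc}$. The second then converges weakly in $L^1_{\rm loc}$. Both bounds pass to the limit, which proves (b).

Let $j\in\{0,2\}$ and $t\le1$. For any profile $H$,
$$\int_{|x|\le r}\int|v|^jt^{-k}|H(t^{-1-\beta}x,t^{-\beta}v)|\,dv\,dx=t^{\alpha+j\beta}\int_{|X|\le rt^{-1-\beta}}\int|V|^j|H|\,dV\,dX. \tag{7.6}$$
If $H\in L^1_\psi$, this is $O(t^{\alpha_0})$. If $H\in\mathcal S_i$, it is at most
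$$C_r\,t^{\alpha+j\beta}\Big(1+\int_1^{1/t}\ell^{\alpha+j\beta-i-1}\,d\ell\Big).$$
For $i=0$ this is bounded. For $i=1$ it tends to zero, and it is $O(t)$ when $\alpha_0>1$. Since $\beta\ge0$ implies $\alpha_0\ge2$, statement (c) follows from (b). In particular $f^\#(t)\to f_0$ in $L^1_{\rm loc}(\mathbb R^6)$.

**Step 5: the mild formulation, (a) and (d).** By (b) and Proposition 6, $F\in\mathcal S_0+L^1_\psi$. So (7.6) gives
$$\int_0^1\int_{|y|,|v|\le r}(Lf)^\#\le C_r\sup_{t\le1}\int_{|x|\le2r}\int\langle v\rangle f\,dv\,dx<\infty .$$
Together with Step 1, this shows that $Lf\in L^1_{\rm loc}([0,\infty)\times\mathbb R^6)$. Hence, for a.e. $(y,v)$, $A(t)=\int_0^t(Lf)^\#$ is finite for all $t$.

By Step 3, $e^{A}f^\#$ is locally absolutely continuous on $(0,\infty)$, with derivative $e^AQ^+(f)^\#\ge0$. It therefore has a limit as $t\downarrow0$. By Step 4, this limit is $f_0$ for a.e. $(y,v)$. Monotone convergence gives
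$$e^{A(t)}f^\#(t)=f_0+\int_0^te^{A(s)}Q^+(f)^\#(s)\,ds .$$
This is (1.8), and it shows that $Q^+(f)^\#$ is integrable on $(0,t)$.

The first bound in (7.1) passes to $F$ by weak lower semicontinuity. The negative part of $F\log F$ is controlled by the second moment, as usual. Along a.e. characteristic,
$$\partial_t\log(1+f^\#)=\frac{Q^+(f)^\#-Q^-(f)^\#}{1+f^\#}.$$
Here $Q^-(f)/(1+f)\le Lf$ is locally integrable. Integrating the identity shows that $Q^+(f)/(1+f)$ is locally integrable too. So the identity holds in distributions, which proves (a).

The mass of $f(t)$ is $t^\alpha\int F$. If it were finite, it would tend to zero as $t\downarrow0$. This contradicts $f^\#(t)\to f_0\ne0$ in $L^1_{\rm loc}$, and (d) follows. ∎

## 8. Proof of Theorem 2

Here $k=\kappa/(m-1)$. The function $\Phi(t,x,v)=\varrho(x-tv,v)^{-\kappa}$ has the self-similar form (1.3), and $\Phi^\#=\varrho^{-\kappa}$.

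**Lemma 11.** *Under the assumptions of Theorem 2, put*
$$\eta_\pm(t)=\sup_{\varrho(y,v)=1}\int_0^tQ^\pm(\Phi)^\#(s,y,v)\,ds .$$
*Then $\eta_+(\infty)<\infty$, and $\eta_\pm(t)\to0$ as $t\to0$.*

*Proof.* Let $\varrho(y,v)=1$. Put $q=v-v_*$, $a=v-v'$, $c=v-v_*'$ and $\xi=\sigma\cdot q/|q|$. Then
$$a\perp c,\qquad|a-c|=|q|,\qquad|a|=d_-|q|,\qquad|c|=d_+|q|,\qquad d_\pm=\sqrt{(1\pm\xi)/2}.$$
Write $\varrho_a=\varrho(y+sa,v-a)$, so that $\Phi(s,y+sv,v-a)=\varrho_a^{-\kappa}$.

Orthogonality gives $|y+sa|^2+|y+sc|^2\ge|y|^2$ and $|v-a|^2+|v-c|^2\ge|v|^2$. Hence $\varrho_a+\varrho_c\ge1$. The triangle inequality for $\varrho$ gives $\varrho_a+\varrho_c\ge|q|+(s|q|)^{1/m}$. Therefore
$$\varrho_a^{-\kappa}\varrho_c^{-\kappa}\le C\,\Psi\,(\varrho_a^{-\kappa}+\varrho_c^{-\kappa}),\qquad\Psi=\big(1+|q|+(s|q|)^{1/m}\big)^{-\kappa}.$$
At fixed $|q|$ and $\xi$, the direction of $a$ is uniformly distributed, by rotation invariance. The same holds for $c$. So
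$$\int_0^tQ^+(\Phi)^\#\,ds\le C\int_{-1}^1b(\xi)\big(I_{d_-}(t)+I_{d_+}(t)\big)\,d\xi,\qquad I_\delta(t)=\int_0^t\!\!\int|q|^\gamma\,\Psi\,\varrho_{\delta q}^{-\kappa}\,dq\,ds .$$

We claim that, uniformly in $(y,v)$, $I_\delta(\infty)\le C\log(e/\delta)$ and $I_\delta(t)\to0$ as $t\to0$, for each $\delta\in(0,1]$. The statements about $\eta_+$ then follow by dominated convergence. Write $a=\delta q$ and split the integral into three regions.

*Region 1: $\varrho_a\ge1/4$.* Here $1+|a|\le9\varrho_a$. The integrand is at most $C|q|^\gamma\Psi\,(1+\delta|q|)^{-\kappa}$, which does not depend on $(y,v)$. Since $\gamma>-2$, its integral over all $s$ and $q$ is at most
$$C\int_0^\infty r^{\gamma+1}(1+r)^{-2-\gamma}(1+\delta r)^{-\kappa}\,dr\le C\log(e/\delta).$$
Its integral over $s<t$ therefore tends to zero with $t$.

*Region 2: $\varrho_a<1/4\le|a|$.* Since $0<3+\gamma<\kappa$,
$$|q|^\gamma\Psi\,dq\le|q|^{-3}dq=|a|^{-3}da\le64\,da.$$
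Also
$$\int_0^t\varrho_a^{-\kappa}\,ds\le\min\big(t|v-a|^{-\kappa},\ C|v-a|^{-2-\gamma}\big).$$
Since $\gamma<1$, the integral of this bound over $|v-a|<1/4$ is bounded and tends to zero with $t$.

*Region 3: $\varrho_a<1/4$ and $|a|<1/4$.* From $1\le\varrho_a+|a|+(s|a|)^{1/m}$ we get $s|a|\ge2^{-m}$. So the region is empty when $t\le2^{-m}$, and on it $\Psi\le C(|q|+\delta^{-1/m})^{-\kappa}$. Also $|v|<1/2$, so $|y|\ge2^{-m}$. If $\vartheta$ is the angle between $y$ and $a$, then
$$\int_{\mathbb R}|y+sa|^{-\kappa/m}\,ds\le C|a|^{-1}(\sin\vartheta)^{-(2+\gamma)/m}.$$
The angular factor is integrable on $\mathbb S^2$, because $2+\gamma<2m$. The contribution of this region is at most
$$\frac C\delta\int_0^\infty r^{\gamma+1}(r+\delta^{-1/m})^{-\kappa}\,dr=C .$$
This proves the claim.

For the loss term,
$$\int_0^tQ^-(\Phi)^\#\,ds=C\int_0^t\!\!\int|a|^\gamma\varrho_a^{-\kappa}\,da\,ds.$$
Region 1 contributes at most $Ct\int|a|^\gamma(1+|a|)^{-\kappa}da\le Ct$. Region 2 is treated as above, since $1/4\le|a|\le2$ there. Region 3 is empty for small $t$. ∎

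By scaling, for all $(y,v)\ne0$,
$$\int_0^tQ^\pm(\Phi)^\#(s,y,v)\,ds\le\eta_\pm(t\varrho^{1-m})\,\varrho^{-\kappa}. \tag{8.1}$$
Choose $\varepsilon_0$ with $4\varepsilon_0\eta_+(\infty)\le1$. For $\varepsilon\le\varepsilon_0$, (8.1) shows that $W=2\varepsilon\Phi(1,\cdot,\cdot)$ is a barrier. By Proposition 5(iii) we may take $F_n\le W$, and then $F\le W$ a.e. Since $\Phi^\#$ is constant in time, replacing $F$ by $\min(F,W)$ alters only a null set of characteristics. This proves (1.9).

By (1.8), (1.9) and (8.1),
$$|f^\#(t)-f_0|\le4\varepsilon^2(\eta_++\eta_-)(t\varrho^{1-m})\,\varrho^{-\kappa},$$
which proves (1.10).

Finally suppose $\gamma>1-m$, so that $3<\kappa<3m$. For $|X|\le1$, the integral $\int\varrho(X-V,V)^{-\kappa}dV$ is bounded: use $|X-V|^{-\kappa/m}$ for $|V|\le2$ and $|V|^{-\kappa}$ otherwise. For $|X|\ge1$ we have $\varrho(X-V,V)\ge c\,(|X|^{1/m}+|V|)$, so the integral is at most $C|X|^{(3-\kappa)/m}$. Since $\rho_f(t,x)=t^{-1-\gamma\beta}\rho_F(t^{-1-\beta}x)$, this proves (1.11). ∎

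## References

[A] L. Arkeryd, Loeb solutions of the Boltzmann equation, *Arch. Rational Mech. Anal.* 86 (1984), 85–97.

[BT] Z. Bradshaw and T.-P. Tsai, Forward discretely self-similar solutions of the Navier–Stokes equations II, *Ann. Henri Poincaré* 18 (2017), 1095–1119.

[DB] G. Di Blasio, Differentiability of spatially homogeneous solutions of the Boltzmann equation in the non Maxwellian case, *Comm. Math. Phys.* 38 (1974), 331–340.

[DL] R. J. DiPerna and P.-L. Lions, On the Cauchy problem for Boltzmann equations: global existence and weak stability, *Ann. of Math.* 130 (1989), 321–366.

[GLPS] F. Golse, P.-L. Lions, B. Perthame and R. Sentis, Regularity of the moments of the solution of a transport equation, *J. Funct. Anal.* 76 (1988), 110–125.

[JNV] R. D. James, A. Nota and J. J. L. Velázquez, Self-similar profiles for homoenergetic solutions of the Boltzmann equation: particle velocity distribution and entropy, *Arch. Ration. Mech. Anal.* 231 (2019), 787–843.

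[JS] H. Jia and V. Šverák, Local-in-space estimates near initial time for weak solutions of the Navier–Stokes equations and forward self-similar solutions, *Invent. Math.* 196 (2014), 233–265.

[L] P.-L. Lions, Compactness in Boltzmann's equation via Fourier integral operators and applications II, *J. Math. Kyoto Univ.* 34 (1994), 429–461.

[NYY] Q.-H. Nguyen, J. Yang and T. Yang, Global forward self-similar solutions of the spatially inhomogeneous Boltzmann equation for cutoff Maxwell molecules, arXiv:2609.28285 (2026).
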